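\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cG{\mathcal{G}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\bd{\mathbf{d}}
\def\Poi{\mathrm{Poi}}
\def\Var{\mathrm{Var}\,}
\def\tL{\widetilde{\Lambda}}

\begin{document}

\title{Poisson structure of supercritical branching Brownian motion from the front to the bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a supercritical branching Brownian motion in $\R^d$ with a branching rate $\alpha$ and a killing rate $\beta$ that are continuous and vanish at infinity. For compactly supported rates, Hebbar and Koralov proved that a bounded window at the front contains an asymptotically mixed Poisson number of particles. We show that in this case, on the event of exponential growth, the entire configuration outside a ball of radius $r(t)$ is close in total variation to an explicit Cox process, however slowly $r(t)$ tends to infinity. We also find, up to an additive constant, the radius beyond which the intensity can be taken proportional to the ground state. For general rates, the approximation holds for all $r(t)\to\infty$ if and only if $\alpha$ has compact support, or $d\le3$ and $\alpha\in H^{d/2-2}(\R^d)$. Finally, we extend the theorem of Hebbar and Koralov, with convergence of all moments, to arbitrary Borel windows and to rates that decay arbitrarily slowly.
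\end{abstract}

\section{Introduction}

Let $\alpha$ and $\beta$ be continuous non-negative functions on $\R^d$ that tend to zero at infinity. Particles move as independent Brownian motions. At the point $y$, a particle splits in two with intensity $\alpha(y)$ and dies with intensity $\beta(y)$. We denote by $n_t$ the point measure formed by the particles at time $t$, put $n_t(f)=\int f\,dn_t$, and write $\P_x$, $\E_x$ when $n_0=\delta_x$. The mean of $n_t$ is governed by the operator
\[
\cL=\tfrac12\Delta+v,\qquad v=\alpha-\beta,
\]
whose essential spectrum in $L^2(\R^d)$ is $(-\infty,0]$. We assume throughout that the top $\lambda_0$ of the spectrum is positive. It is then a simple eigenvalue with a positive normalized eigenfunction $\psi$ (see \cite{RS}), and the martingale
\[
W_t=e^{-\lambda_0t}n_t(\psi)
\]
converges almost surely and in $L^2$ to a limit $W_\infty$.

Lalley and Sellke \cite{LS} found the limit law of the rightmost particle for $d=1$ and an integrable branching rate. For compactly supported branching measures in any dimension, the speed of the farthest particle was found by Shiozawa \cite{Sh} and its limit law by Nishimori and Shiozawa \cite{NS}. Koralov and Molchanov \cite{KM} described the growth of the population in windows that move more slowly than the front. Mixed Poisson limits at the front were obtained by Bocharov \cite{Boc} for a point catalyst on the line, and by Nishimori \cite{Nis} for compactly supported Kato class measures in $d=1,2$. If the rate does not vanish at infinity, the extremal particles may form clusters instead; see \cite{HH} for a recent inhomogeneous example.

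The closest work to ours is that of Hebbar and Koralov \cite{HK}, who treat compactly supported $\alpha,\beta$ in every dimension. Let $U_t$ be a translate of a bounded open set along a fixed ray, and let $\Phi_t=e^{\lambda_0t}\int_{U_t}\psi$. They prove that at the front, where $\Phi_t\to\kappa$, the count $n_t(U_t)$ converges with all moments to a Poisson variable with random mean $\kappa W_\infty$. Inside the front, $n_t(U_t)/\Phi_t\to W_\infty$ in every $L^p$. They also note that their argument applies to finitely many measurable sets in a suitable linearly growing ball.

The Poisson limits in \cite{Boc,Nis,HK} concern regions that hold a bounded number of particles, and they require compact support. This leaves two questions. How deep into the population does the Poisson description remain valid? How fast must the rates decay? We give the following answers.

For counts in windows, no rate of decay is needed (Theorem~\ref{thm1}). The whole configuration in $\{|y|>r(t)\}$, which may consist of exponentially many particles, is close in total variation to a Cox process, that is, a Poisson process with random intensity. The intensity involves only the eigenfunctions with eigenvalues at least $\lambda_0/2$. This holds for every $r(t)\to\infty$ under a necessary and sufficient condition on $\alpha$, which covers the setting of \cite{HK} (Theorem~\ref{thm2}). In that setting we also determine exactly for which $r(t)$ the simpler intensity $W_\infty e^{\lambda_0t}\psi$ can be used (Theorem~\ref{thm3}).

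Our starting point is a classical identity (see \cite[Lemma 1]{FS}): binary branching started from a Poisson configuration produces, at each time, a Cox process directed by a superprocess. If $\alpha$ has compact support, it is therefore enough to estimate the fluctuations of the superprocess in $L^2(dy/\psi)$, and then to return to a single initial particle. Otherwise, we stop the particles on the boundary of a space-time cone and show that the later branching is hidden by the Poisson noise. What can prevent this is an excess of close pairs of siblings, and our condition on $\alpha$ says precisely that this excess cannot be detected. We do not use the sharp asymptotics of the fundamental solution on which \cite{HK} is based.

Section~\ref{s2} contains the statements. Section~\ref{s3} gives weighted estimates for the fundamental solution, moment bounds, and the Cox representation. The random intensity is analyzed in Section~\ref{s4}, and the theorems are deduced in Section~\ref{s5}.

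\section{Main results}\label{s2}

We identify a function with the measure of which it is the density, so that $\psi(U)=\int_U\psi\,dy$. Let $\lambda_0>\lambda_1\ge\dots\ge\lambda_J$, $J\ge0$, be the eigenvalues of $\cL$ in $[\lambda_0/2,\lambda_0]$, with real orthonormal eigenfunctions $\psi_0=\psi,\psi_1,\dots,\psi_J$. Put $\omega_j=\sqrt{2\lambda_j}$ and
\[
\nu_t=e^{\lambda_0t}\psi,\qquad \tL_t=\sum_{j=0}^Jn_t(\psi_j)\,\psi_j,\qquad \Lambda_t=\max(\tL_t,0).
\]
If $J=0$, then $\Lambda_t=W_t\nu_t$. We write $\Poi(\mu)$ for the law of the Poisson process with intensity $\mu$, or of the Poisson variable with mean $\mu$. Let $S=\{W_\infty>0\}$; this event has positive probability since $\E_xW_\infty=\psi(x)$. Unless stated otherwise, $x$ is fixed and limits are taken as $t\to\infty$.

\begin{theorem}\label{thm1}
Let $U_t\subset\R^d$ be Borel sets and $\Phi_t=\nu_t(U_t)$.

(i) If $\Phi_t\to\kappa<\infty$, then $n_t(U_t)$ converges in distribution and with all moments to the law $\E_x\Poi(\kappa W_\infty)$. For finitely many disjoint sets of this kind the convergence is joint, and the limits are independent given $W_\infty$.

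(ii) If $\Phi_t\to\infty$, then $\E_x|n_t(U_t)/\Phi_t-W_\infty|^p\to0$ for every $1\le p<\infty$.

(iii) If $\psi(U_t)\to0$, then the total variation distance between $\P_x(n_t(U_t)\in\cdot\,|\,S)$ and $\E_x[\Poi(\Lambda_t(U_t))\,|\,S]$ tends to zero.

In (i) and (ii), the convergence is locally uniform in $x$.
\end{theorem}

We now turn to the whole configuration. Let $A_r=\{y:|y|>r\}$. For a random intensity $\mu$, define
\[
\bd_t(r,\mu)=d_{\rm TV}\Big(\P_x\big(n_t|_{A_r}\in\cdot\,\big|\,S\big),\ \E_x\big[\Poi(\mu|_{A_r})\,\big|\,S\big]\Big)\in[0,1].
\]
This quantity is non-increasing in $r$. With $H^s$ denoting the Sobolev space, consider the condition
\begin{equation}\label{H}
\alpha\text{ has compact support,}\qquad\text{or}\qquad d\le3\ \text{ and }\ \alpha\in H^{d/2-2}(\R^d).\tag{H}
\end{equation}

\begin{theorem}\label{thm2}
(i) If \eqref{H} holds, then $\bd_t(r(t),\Lambda_t)\to0$ for every $r(t)\to\infty$.

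(ii) If \eqref{H} fails, then $\bd_t(r,\Lambda_t)\to1$ for every fixed $r$. Consequently, $\bd_t(r(t),\Lambda_t)\to1$ for some $r(t)\to\infty$.
\end{theorem}

\begin{theorem}\label{thm3}
Suppose that $\alpha$ and $\beta$ have compact support, and define
\[
r_*(t)=\begin{cases}
0,& J=0,\\[4pt]
\dfrac{\ln t+\frac{d-1}2\ln\ln t}{2\omega_1-\omega_0},& J\ge1,\ \lambda_1=\lambda_0/2,\\[12pt]
\dfrac{(2\lambda_1-\lambda_0)\,t+\frac{d-1}2\ln t}{2\omega_1-\omega_0},& J\ge1,\ \lambda_1>\lambda_0/2.
\end{cases}
\]
Then $\bd_t(r(t),W_\infty\nu_t)\to0$ if and only if $r(t)-r_*(t)\to\infty$.
\end{theorem}

\begin{remark}[Relation to \cite{HK}]\label{speed}
By \cite[Lemma 4.1(c)]{HK}, the main theorem of that paper is a special case of Theorem~\ref{thm1}(i), (ii). To compare it with Theorem~\ref{thm3}, let
\[
c(\omega)=\frac{\omega^2-\omega_0^2/2}{2\omega-\omega_0}.
\]
This function increases strictly on $[\omega_0/\sqrt2,\omega_0]$, from $0$ to the speed $\sqrt{\lambda_0/2}$ of the front. If $J\ge1$, then $r_*(t)/t\to c(\omega_1)$. So even with the intensity $W_\infty\nu_t$, the Poisson description always extends a linear distance behind the front.
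\end{remark}

\begin{remark}[The farthest particle]
Define $r_t(\kappa)$ by $\nu_t(A_{r_t(\kappa)})=\kappa$. By Theorem~\ref{thm1}(i), the probability that no particle lies beyond the distance $r_t(\kappa)$ tends to $\E_xe^{-\kappa W_\infty}$. For binary branching, this extends the limit laws of \cite{LS,NS} to all continuous rates that vanish at infinity, in every dimension.
\end{remark}

\begin{remark}[The two thresholds]
If $\alpha(y)\asymp|y|^{-p}$ at infinity, then \eqref{H} holds exactly when $d\le3$ and $p>d/2$. Indeed, for $d\le 3$ it is implied by $\alpha\in L^2$, and it implies that the convolution of $\alpha$ with a Gaussian is in $L^2$. The role of the value $\lambda_0/2$ is well known from central limit theorems for branching processes \cite{RSZ,DH}. Lemma~\ref{clt} below is a result of that type, which we prove in the form needed here.
\end{remark}

\begin{remark}[Scope]
The conditioning on $S$ cannot be dropped in general: for $d\ge3$, the initial particle may leave for infinity with no offspring. Our proofs use binary branching, and we do not treat the general offspring laws and singular branching measures of \cite{NS,Nis}.
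\end{remark}

\section{The fundamental solution and the Cox representation}\label{s3}

From now on, $\lambda=\lambda_0$. The positive constants $C,c,\delta$ may change from line to line. Let $p_s$ be the Gaussian density with covariance $s$ times the identity, and let $P_s=e^{s\cL}$. The kernel of $P_s$ is symmetric and equals
\begin{equation}\label{FK}
\rho_s(z,y)=p_s(z-y)\,E\exp\int_0^sv(B_u)\,du,
\end{equation}
where $B$ is a Brownian bridge from $z$ to $y$.

For $p<\infty$, we write $\|\cdot\|_p$ for the norm in $L^p(\psi\,dy)$ and $\|\cdot\|_{L^p}$ for the norm with respect to Lebesgue measure. The spaces $\cH=L^2(\psi\,dy)$ and $\cH^*=L^2(dy/\psi)$ are dual under $\langle f,g\rangle=\int fg\,dy$. The norm in $\cH^*$ is denoted by $\|\cdot\|_*$.

\subsection{Weighted estimates for the fundamental solution}

\begin{lemma}\label{eigen}
For each $\eps>0$ there is $C$ such that, for all $y,z\in\R^d$ and $j\le J$,
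\[
|\psi_j(y)|\le Ce^{-(\omega_j-\eps)|y|},\qquad \psi(z)\le C\psi(y)e^{(\omega_0+\eps)|z-y|}.
\]
\end{lemma}
\begin{proof}
Since $|\psi_j|\le Cp_1*|\psi_j|$, the eigenfunctions are bounded and vanish at infinity. For small $\eps$, the function $e^{-(\omega_j-\eps)|y|}$ is a supersolution for $\cL-\lambda_j$ outside a large ball. The maximum principle gives the first bound.

For $|z-y|\le1$, the second bound is Harnack's inequality. Otherwise, let $s=|z-y|/\omega_0$. At time $u$, the bridge in \eqref{FK} is Gaussian with variance $u(s-u)/s$. Since $v$ vanishes at infinity, $E\int_0^s|v(B_u)|\,du=o(s)$ as $s\to\infty$, uniformly in the endpoints. By Jensen's inequality, $\rho_s\ge e^{-o(s)}p_s$. Hence
\[
\psi(y)\ge e^{-\lambda s}\int_{|w-z|<1}\rho_s(y,w)\psi(w)\,dw\ge c\,\psi(z)\,s^{-d/2}e^{-\lambda s-|z-y|^2/2s-o(s)}.
\]
It remains to note that $\lambda s+|z-y|^2/2s=\omega_0|z-y|$.
\end{proof}

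In particular, $\psi(y)=e^{-(\omega_0+o(1))|y|}$ at infinity. Since $2\omega_j\ge\sqrt2\,\omega_0$,
\begin{equation}\label{sq}
\psi_j^2(y)\le Ce^{-1.4\,\omega_0|y|}\le C\psi(y),\qquad \psi_j\in\cH^*\subset L^2(\R^d)\subset\cH.
\end{equation}
Let $\Pi f=\sum_{j\le J}\langle f,\psi_j\rangle\psi_j$ and $\bar P_s=P_s(1-\Pi)$, and let $\bar\rho_s$ be the kernel of $\bar P_s$. Define
\[
K(f)=2\int_0^\infty e^{-\lambda s}\int\alpha\psi\,(\bar P_sf)^2\,dz\,ds,\qquad
\Theta_r(s,z)=e^{-\lambda s}\psi(z)\,\|\bar\rho_s(z,\cdot)1_{A_r}\|_*^2 .
\]

\begin{lemma}\label{semi}
(a) For $1<p<\infty$, we have $\|P_sf\|_p\le Ce^{\lambda s}\|f\|_1+Ce^{(\lambda/p-\delta)s}\|f\|_p$.

(b) The norms of $\bar P_s$ on $\cH$ and on $\cH^*$ are at most $Ce^{(\lambda/2-\delta)s}$.

(c) $K(f)\le C\|f\|_2^2$, and $K(f_n)\to0$ whenever $f_n\to0$ weakly in $\cH$.

(d) $\Theta_r(s,z)\le C(1+s^{-d/2})e^{-\delta s}$. If $|z|\le r-1$, then $\Theta_r(s,z)\le Ce^{-\delta s}$.
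\end{lemma}
\begin{proof}
By Lemma~\ref{eigen} and Young's inequality, an operator whose kernel is bounded in modulus by $g(z-y)$ has norm at most $C\int g(w)e^{(\omega_0+\eps)|w|/p}dw$ on $L^p(\psi\,dy)$. For $p=2$ the same is true on $\cH^*$. Thus, given $\gamma\in(\lambda/p^2,\lambda/p)$, we can fix $T$ such that $e^{T\Delta/2}$ has norm less than $e^{\gamma T}$.

The expectation in \eqref{FK}, with $s=T$, is bounded and tends to $1$ when $z\to\infty$ with $z-y$ bounded. Therefore $P_T-e^{T\Delta/2}$ is a norm limit of operators with bounded, compactly supported kernels. This gives the inequalities of Doeblin--Fortet type
\[
\|P_Tf\|_p\le e^{\gamma T}\|f\|_p+C\|f\|_1,\qquad \|P_Tf\|_*\le e^{\gamma T}\|f\|_*+C\|f\|_{L^2},
\]
where $p=2$ in the second one. Iterating the first and using $\|P_sf\|_1\le e^{\lambda s}\|f\|_1$, we obtain (a). If $\Pi f=0$, the spectral theorem gives $\|P_sf\|_{L^2}\le Ce^{(\lambda/2-\delta)s}\|f\|_*$. Iterating the second inequality then gives (b) on $\cH^*$, and duality gives it on $\cH$.

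The same approximation shows that $\sqrt\alpha P_s$ is compact on $\cH$ for $s>0$. So (c) follows from (b) by dominated convergence. For $s\le1$, (d) follows from $\rho_s\le Cp_s$, Lemma~\ref{eigen} and \eqref{sq}. For $s>1$, apply (b) to $\bar\rho_s(z,\cdot)=\bar P_{s-1}\rho_1(z,\cdot)$, using $\psi(z)\|\rho_1(z,\cdot)\|_*^2\le C$.
\end{proof}

\subsection{Moments}
We use the standard moment equations (see \cite[Section 3.1]{HK}). For bounded $f$,
\begin{equation}\label{second}
\E_xn_t(f)=P_tf(x),\qquad \E_xn_t(f)^2=P_tf^2(x)+2\int_0^tP_{t-s}\big[\alpha(P_sf)^2\big](x)\,ds.
\end{equation}
Put $\sigma_j^2=e^{(2\lambda_j-\lambda)t}$ if $\lambda_j>\lambda/2$, and $\sigma_j^2=t$ if $\lambda_j=\lambda/2$. For $t\ge1$,
\begin{equation}\label{modes}
\E_xn_t(\psi_j)^2\le C\psi(x)e^{\lambda t}\sigma_j^2,\qquad \E_x(W_\infty-W_t)^2\le Ce^{-\lambda t}.
\end{equation}
The first bound follows from \eqref{sq} and \eqref{second}. It gives $\E_zW_\infty^2\le C\psi(z)$, and the second bound follows by the branching property at time $t$.

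\begin{lemma}\label{mom}
For each $k\ge1$, we have $\E_xn_t(U)^k\le C(1+\nu_t(U))^k$, uniformly in Borel sets $U$ and $t\ge1$, and locally uniformly in $x$.
\end{lemma}
\begin{proof}
Let $\Phi_s=\nu_s(U)$. The factorial moments of $n_s(U)$, viewed as functions of the initial point, satisfy $m_1(s)=P_s1_U$ and
\[
m_k(t)=\int_0^tP_{t-s}g_k(s)\,ds,\qquad g_k=\alpha\sum_{i=1}^{k-1}\binom ki m_im_{k-i},\qquad k\ge2.
\]
We claim that for $1<p<\infty$, with constants depending on $k$ and $p$,
\[
\|m_k(s)\|_p\le C\big(\Phi_s+\Phi_s^k+e^{-\delta s}\Phi_s^{1/p}\big).
\]
For $k=1$ this is Lemma~\ref{semi}(a). Assume it for all smaller indices. Applying the Cauchy--Schwarz inequality, and treating $\Phi_s\le1$ and $\Phi_s>1$ separately, we get $\|g_k(s)\|_p\le C(\Phi_s^2+\Phi_s^k+e^{-\delta s}\Phi_s^{1/p})$ for $1\le p<\infty$. Since $\Phi_s=e^{-\lambda(t-s)}\Phi_t$,
\begin{equation}\label{L1}
\|m_k(t)\|_1=\int_0^te^{\lambda(t-s)}\|g_k(s)\|_1\,ds\le C(\Phi_t+\Phi_t^k).
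\end{equation}
Similarly, $\int_0^te^{(\lambda/p-\delta)(t-s)}\|g_k(s)\|_p\,ds\le C(\Phi_t^2+\Phi_t^k+te^{-\delta t}\Phi_t^{1/p})$. Lemma~\ref{semi}(a) completes the induction.

Let $u(y)=\E_yn_t(U)^k$. By \eqref{L1}, $\|u\|_1\le C(1+\Phi_t)^k$. Conditioning at time $1$,
\[
\E_xn_{t+1}(U)^k\le\E_x\big[n_1(\R^d)^{k-1}n_1(u)\big]\le C\,p_1*u(x)\le C\|u\|_1 .
\]
In the middle step we dominated the process by one with constant branching rate $\|\alpha\|_\infty$, whose genealogy is independent of the motion.
\end{proof}

Taking $U=\R^d$, we see that $W_t$ is bounded in every $L^k(\P_x)$, locally uniformly in $x$.

\subsection{The Cox representation}
Fix $t$, and label space-time points by $(s,z)$, where $s$ is the time \emph{remaining} until $t$. For $M\in(0,\infty]$, let $O=\{(s,z):s>0,\ |z|<Ms\}$. For a Brownian motion $B$ started at $z$, let $T$ be the first $u\ge0$ with $(s-u,B_u)\notin O$, and put
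\[
\cP F(s,z)=E\Big[e^{\int_0^Tv(B)}F(s-T,B_T)\Big],\qquad
\cG F(s,z)=E\int_0^Te^{\int_0^uv(B)}F(s-u,B_u)\,du .
\]
We recall the basic facts on superprocesses and their exit measures. On a bounded time interval the sign of $v$ plays no role in them, since the mass can be rescaled by an exponential function of time.

\begin{proposition}[\cite{Dyn}; {\cite[Chapter 7]{Li}}]\label{super}
Let $\varphi\ge0$ be integrable.

(a) There is a finite random measure $I(d\tau,d\zeta)$ on $\{0\le\tau\le t\}\setminus O$ such that $\bE e^{-I(F)}=e^{-\langle\varphi,w(t,\cdot)\rangle}$ for bounded $F\ge0$. Here $w$ is the unique bounded non-negative solution of $w=\cP F-\cG(\alpha w^2)$ on $[0,t]\times\R^d$. Moreover,
\[
\bE I(F)=\langle\varphi,\cP F(t,\cdot)\rangle,\qquad \Var I(F)=2\big\langle\varphi,\cG\big(\alpha(\cP F)^2\big)(t,\cdot)\big\rangle.
\]

(b) For $M=\infty$ we have $I=\delta_0\otimes X_t$, where $X$ is a measure-valued Markov process with $X_0=\varphi$. For bounded Borel $f$, the process $X_s(P_{t-s}f)$, $0\le s\le t$, has a version that is a continuous martingale with quadratic variation $2\int_0^sX_u(\alpha(P_{t-u}f)^2)\,du$.
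\end{proposition}

Start the particle system from $\Poi(\varphi)$ and stop each particle when it leaves $O$. For $0\le F\le1$, one minus the expected product of $1-F$ over the stopped descendants of a single particle solves the equation in (a). Hence \emph{the stopped particles form a Cox process directed by $I$}. For $M=\infty$ this is \cite[Lemma 1]{FS}.

We therefore construct $n_t$ by sampling $I$, then a Poisson process with intensity $I$, and then running an independent branching process for time $\tau$ from each of its points $(\tau,\zeta)$. We write $\bP$, $\bE$ for this model, and always assume that $0\le\varphi\le\psi$. The conditional mean of $n_t$ given $I$ is the measure
\[
\mu(f)=\int P_\tau f(\zeta)\,I(d\tau,d\zeta).
\]
If $M=\infty$, then $\mu=X_t$ and the conditional law of $n_t$ is exactly $\Poi(\mu)$. If $M<\infty$, then $I$ is almost surely carried by $\{\tau>0,\ |\zeta|\ge M\tau\}$.

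If $F(s,\cdot)=P_sf$, then $\cP F=F$. If $F(s,\cdot)=1_{s>u}\,\rho_{s-u}(\cdot,z)$, then $0\le\cP F\le F$ by optional stopping, and the moment formulas apply by monotone convergence. Since $P_{t-s}\varphi\le\nu_{t-s}$, in both cases
\begin{equation}\label{var}
|\bE I(F)|\le|\langle\varphi,F(t,\cdot)\rangle|,\qquad
\Var I(F)\le2\int_0^t\!\int_{|w|<Ms}\nu_{t-s}(w)\alpha(w)F(s,w)^2\,dw\,ds .
\end{equation}
In particular, $\bE\int\psi(\zeta)\,dI\le e^{\lambda t}$. The next lemma takes us back to a single initial particle.

\begin{lemma}\label{transfer}
Let $T_t$ be uniformly bounded measurable functions of a configuration. If $\bE T_t(n_t)\to0$ for every $0\le\varphi\le\psi$, then $\E_xT_t(n_t)\to0$ locally uniformly in $x$.
\end{lemma}
\begin{proof}
The case $\varphi=0$ allows us to assume that $T_t$ vanishes on the empty configuration. Let $u_t(x)=\E_xT_t(n_t)$. For the initial intensity $\eps\varphi$ we have $\bE T_t(n_t)=\eps\langle\varphi,u_t\rangle+O(\eps^2)$, uniformly in $t$. Thus $\langle\varphi,u_t\rangle\to0$, in particular when $\varphi$ is the restriction of $\psi$ to a ball.

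It remains to check that the functions $u_t$, $t\ge1$, are equicontinuous. The probability of a birth or death before time $s$ is at most $Cs$. So the laws of $n_s$ under $\P_x$ and $\P_{x'}$ differ in total variation by at most $Cs+C|x-x'|/\sqrt s$. By the Markov property, the same bound holds for $|u_t(x)-u_t(x')|$, for every $s\le1$.
\end{proof}

Call a Lipschitz function $\chi:[0,\infty)\to[0,1]$ a \emph{cutoff} if it vanishes near zero. To prove Theorem~\ref{thm2}(i) or Theorem~\ref{thm1}(iii), it suffices to show that
\begin{equation}\label{goal}
\bE\,\chi(W_t)\Big[F_t(n_t)-\int F_t\,d\,\Poi(\Lambda_t)\Big]\to0
\end{equation}
for every cutoff and all $|F_t|\le1$ that depend only on the restriction to $A_{r(t)}$, or only on the count in $U_t$, respectively. Indeed, $W_t$ and $\Lambda_t$ are functions of $n_t$, so Lemma~\ref{transfer} gives \eqref{goal} under $\P_x$. We can then replace $\chi(W_t)$ by $\chi(W_\infty)$ and let $\chi$ increase to $1_{(0,\infty)}$.

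\section{Asymptotics of the random intensity}\label{s4}

In this section, $A=A_{r(t)}$ with $r(t)\to\infty$. ``With high probability'' means with probability tending to one.

\subsection{The leading modes and the fluctuations}

\begin{lemma}\label{lead}
There are deterministic functions $b_t\ge0$ with $\int b_t\to0$ such that, with high probability under $\P_x$ and under $\bP$,
\begin{equation}\label{star}
|\tL_t-W_t\nu_t|\le e^{-\delta t}\nu_t+b_t\quad\text{on }\R^d .
\end{equation}
\end{lemma}
\begin{proof}
For $1\le j\le J$, choose $\gamma_j\in(\lambda_j/\lambda,\,\omega_j/\omega_0)\subset(1/2,1)$. By Lemma~\ref{eigen}, $|\psi_j|\le C\psi^{\gamma_j}=Ce^{-\gamma_j\lambda t}\nu_t^{\gamma_j}$. By \eqref{modes}, $n_t(\psi_j)$ has second moment at most $Cte^{2\lambda_jt}$ under either measure. Since $\nu_t^{\gamma_j}\le\nu_t+\min(1,\sqrt{\nu_t})$, we get \eqref{star} with $b_t=e^{-\delta t}\min(1,\sqrt{\nu_t})$. Finally, $\int b_t\le Ct^de^{-\delta t}$.
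\end{proof}

Fix $\eta>0$. If $t$ is large, \eqref{star} holds and $W_t\ge2\eta$, then
\begin{equation}\label{lower}
\tL_t+b_t\ge\eta\nu_t,\qquad 0\le\Lambda_t-\tL_t\le b_t .
\end{equation}
The Hellinger affinity of $\Poi(f)$ and $\Poi(g)$ is $\exp(-\frac12\int(\sqrt f-\sqrt g)^2)$, so their total variation distance is at most $(\int(f-g)^2/g)^{1/2}$. It is also at most $\int|f-g|$. Passing through the intensities $f+b_t$ and $\tL_t+b_t$, we see that under \eqref{lower}, for every $f\ge0$,
\begin{equation}\label{hell}
d_{\rm TV}\big(\Poi(f|_A),\Poi(\Lambda_t|_A)\big)\le2\int b_t+(\eta e^{\lambda t})^{-1/2}\|(f-\tL_t)1_A\|_* .
\end{equation}

\begin{lemma}\label{trace}
Let $M$ be sufficiently large or infinite.

(a) $\bE(n_t(\psi_j)-\mu(\psi_j))^2\le Ce^{\lambda t}$ for $j\le J$.

(b) If $M<\infty$, or if $\alpha$ has compact support, then $\mu$ has a density on $A$ for large $t$, and $e^{-\lambda t}\,\bE\|(\mu-\tL_t)1_A\|_*^2\to0$.
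\end{lemma}
\begin{proof}
(a) Given $I$, the variance of $n_t(\psi_j)$ is $\int\E_\zeta n_\tau(\psi_j)^2\,dI$. By \eqref{FK}, \eqref{sq} and \eqref{second}, the integrand is at most $Ce^{C\tau-1.4\,\omega_0|\zeta|}$, with $C$ independent of $M$. This is at most $C\psi(\zeta)$ because $\tau\le|\zeta|/M$.

(b) Let $\bar\mu=\mu-\sum_j\mu(\psi_j)\psi_j$, so that $\bar\mu(f)=\mu((1-\Pi)f)$. Take refining finite partitions of $A$ into sets of positive measure that generate its Borel sets. Let $(f_i)$ be an associated orthonormal Haar basis of $L^2(A,\psi\,dy)$. By \eqref{var} and Bessel's inequality,
\[
e^{-\lambda t}\,\bE\sum_i\bar\mu(f_i)^2\le e^{-\lambda t}\|\bar P_t\varphi\|_*^2+2\int_O\alpha(z)\Theta_{r(t)}(s,z)\,dz\,ds .
\]
The first term tends to zero by Lemma~\ref{semi}(b). The second does so by Lemma~\ref{semi}(d) and dominated convergence. For $M<\infty$ we use here that the section of $O$ at $s$ has volume $Cs^d$.

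The partial sum of $\sum\bar\mu(f_i)^2$ corresponding to a partition equals $\sum_E\bar\mu(E)^2/\psi(E)$, where $E$ runs over its cells. Since these sums are almost surely bounded, $\bar\mu$ has a density on $A$, and $\|\bar\mu1_A\|_*^2=\sum\bar\mu(f_i)^2$. Finally, $\mu-\tL_t=\bar\mu+\sum_j(\mu-n_t)(\psi_j)\psi_j$, and we use (a) and $\|\psi_j1_A\|_*\to0$.
\end{proof}

If $\xi$ has the law $\Poi(\mu_t)$, $\|f_t\|_\infty\to0$, and $\mu_t(f_t^2)$ is bounded, then
\begin{equation}\label{char}
Ee^{i\xi(f_t)}=\exp\mu_t(e^{if_t}-1)=\exp\big(i\mu_t(f_t)-\tfrac12\mu_t(f_t^2)+o(1)\big).
\end{equation}

\begin{lemma}\label{clt}
Under $\P_x$, the pair $(W_t,n_t(f_t))$ converges in law to $(W_\infty,\sqrt{aW_\infty}\,\mathcal Z)$, where $\mathcal Z$ is an independent standard Gaussian variable, in the following cases.

(a) $f_t=e^{-\lambda t/2}f$, where $f$ is bounded and $\Pi f=0$. Here $a=\|f\|_2^2+K(f)$.

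(b) $f_t=(te^{\lambda t})^{-1/2}f$, where $f$ is an eigenfunction with eigenvalue $\lambda/2$. Here $a=2\int\alpha\psi f^2>0$.
\end{lemma}
\begin{proof}
We work under $\bP$ with $M=\infty$. By \eqref{var}, the martingale $V_s=e^{-\lambda s}X_s(\psi)$ converges in $L^2$ to some $V$, and $W_t-V_t\to0$ by Lemma~\ref{trace}(a). For bounded $g$, write $g=\Pi g+(1-\Pi)g$. Then \eqref{var} and Lemma~\ref{semi} give $e^{-\lambda s}X_s(g)\to V\langle g,\psi\rangle$ in $L^2$.

Consider the martingale $Y_s=X_s(P_{t-s}f_t)$. Its total quadratic variation is $2\int_0^tX_{t-s}(\alpha(P_sf_t)^2)\,ds$, which tends to $a'V$ in $L^1$. In case (a), $a'=K(f)$ by dominated convergence. In case (b), $a'=a$ by Ces\`aro averaging. In both cases $\bE Y_{\sqrt t}^2\to0$. By the Dambis--Dubins--Schwarz theorem, $Y_t-Y_{\sqrt t}$ is a Brownian motion, independent of the past at time $\sqrt t$, evaluated at a time that differs from $a'V_{\sqrt t}$ by $o(1)$ in probability. So $(V_t,X_t(f_t))$ converges in law to $(V,\sqrt{a'V}\mathcal Z)$.

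Since $X_t(f_t^2)\to(a-a')V$, formula \eqref{char} gives
\[
\bE\,h(W_t)\big(e^{i\vartheta n_t(f_t)}-e^{-\vartheta^2aW_t/2}\big)\to0
\]
for real $\vartheta$ and bounded Lipschitz $h$. Now apply Lemma~\ref{transfer}. In case (b), $a=0$ would mean that $\alpha f=0$, and then $\frac12\Delta-\beta$ would have a positive eigenvalue.
\end{proof}

\subsection{Branching outside the cone}
This subsection is needed only when the support of $\alpha$ is unbounded. We fix a large finite $M$. The constants $C$ may depend on $M$, while $C_0$ and $c_0$ do not. Let $\eps=\lambda/100$, and choose $R$ such that $\alpha+\beta\le\eps$ for $|y|\ge R$. Let $\rho^\dagger$ be the kernel \eqref{FK} restricted to paths that avoid $\{|y|\le R\}$. Put
\[
\mu^\dagger(y)=\int\rho^\dagger_\tau(\zeta,y)\,dI,\qquad \mu_u(z)=\int_{\tau>u}\rho_{\tau-u}(\zeta,z)\,dI,\qquad \hat p_s(w)=p_s(w)e^{0.6\,\omega_0|w|}.
\]
We have $\hat p_{s+s'}\le\hat p_s*\hat p_{s'}$, and $\hat p_s\le Cp_{2s}$ for $s\le1$. Since $(0.6\,\omega_0)^2/2=0.36\lambda$,
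\begin{equation}\label{hat}
\|\hat p_s\|_{L^1}\le Ce^{0.37\lambda s},\qquad\|\hat p_s\|_{L^2}\le Cs^{-d/4}e^{0.37\lambda s}.
\end{equation}

\begin{lemma}\label{cone}
(a) If $|z|\ge Ms/2$, then $\sqrt{\psi(z)/\psi(y)}\,\rho_s(z,y)\le Ce^{\eps s}\hat p_s(z-y)$. The same bound holds for all $z$ with $\|v\|_\infty$ in place of $\eps$.

(b) $\bE\mu_u\le\nu_{t-u}$, and $\bE\int_{|z|<Mu/2}\mu_u\,dz\le Ce^{\lambda t-c_0M^2u}$.

(c) $\bE\sup_A(\mu-\mu^\dagger)/\nu_t\to0$.

(d) There is $\gamma>0$ such that $\bE\mu_u(z)^2\le C\nu_{t-u}(z)\big(\nu_{t-u}(z)+e^{-\gamma|z|}\big)$ for $|z|\ge4Mu+2$.
\end{lemma}
\begin{proof}
(a) The square root is at most $Ce^{0.55\,\omega_0|z-y|}$, which gives the second claim. It also gives the first if $s\le8R/M$, or if $|z-y|\ge Ms/4$, since in the latter case $\|v\|_\infty s\le0.05\,\omega_0|z-y|$. In the remaining case, the bridge can reach $\{|y|\le R\}$ only by deviating from its mean by $Ms/8$. This has probability at most $Ce^{-c_0M^2s}$, so the expectation in \eqref{FK} is at most $Ce^{\eps s}$.

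(b) The first claim is contained in \eqref{var}. For Brownian motion started at zero, $|\zeta|\ge M\tau$, any given $C_0$, and $M$ large,
\begin{equation}\label{tail}
e^{C_0\tau}P\Big(\max_{s\le\tau}|B_s|\ge|\zeta|/2\Big)\le Ce^{C_0\tau-2c_0M|\zeta|}\le C\psi(\zeta)e^{-c_0M^2\tau}.
\end{equation}
For $\tau>u$, the left side bounds $\int_{|z|<Mu/2}\rho_{\tau-u}(\zeta,z)\,dz$. Integrate against $I$ and use $\bE\int\psi(\zeta)\,dI\le e^{\lambda t}$.

(c) For $|w|\ge1$ and $a>0$, we have $p_s(w)\le Ce^{-|w|^2/4s}\le Ce^{a^2s-a|w|}$. Taking $a=2\omega_0+1$, we get $p_s(y-z)\le Ce^{a^2\tau-r}\psi(y)$ for $s\le\tau$, $|z|\le R$ and $|y|>r\ge R+1$. The strong Markov property at the hitting time of the ball and \eqref{tail} give
\[
(\rho_\tau-\rho^\dagger_\tau)(\zeta,y)\le Ce^{-r}\psi(\zeta)\psi(y).
\]
(For $|\zeta|<2R$ we do not need \eqref{tail}, since $\tau$ and $1/\psi(\zeta)$ are bounded.) Integrate against $I$ as in (b).

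(d) By \eqref{var},
\[
\Var\mu_u(z)\le C\int_0^{t-u}e^{\lambda(t-u-l)}\int_{|w|<M(u+l)}\psi(w)\rho_l(w,z)^2\,dw\,dl .
\]
Let $l_0=|z|/4M\ge1/2M$. For $l\le l_0$ we have $|w|\le|z|/2$, so $\rho_l(w,z)\le Ce^{-|z|}$. Since $\int\psi(w)\rho_l(w,z)\,dw=e^{\lambda l}\psi(z)$, this range contributes at most $C|z|e^{-|z|}\nu_{t-u}(z)$. For $l>l_0$, apply Lemma~\ref{semi}(a) with $p=2$ to $\rho_{1/2M}(\cdot,z)$. It bounds the inner integral by $Ce^{2\lambda l}\psi^2(z)+Ce^{(\lambda-2\delta)l}\psi(z)$. This range contributes at most $C\nu_{t-u}^2(z)+C\nu_{t-u}(z)e^{-2\delta l_0}$.
\end{proof}

For $g\ge0$, write $[g]=\iint\alpha(z)\alpha(z')g(z-z')\,dz\,dz'$. Then $[p_s]=\|p_{s/2}*\alpha\|_{L^2}^2$ is non-increasing in $s$. For $d\le3$ we have $\int_0^1s^{1-d/2}e^{-s|\xi|^2/2}ds\asymp(1+|\xi|^2)^{d/2-2}$, so Plancherel's theorem gives
\begin{equation}\label{energy}
\alpha\in H^{d/2-2}(\R^d)\quad\Longleftrightarrow\quad\int_0^1s^{1-d/2}[p_s]\,ds<\infty .
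\end{equation}
Under this condition, for $l\ge1$,
\begin{equation}\label{energy2}
\int_0^1[p_s]\,ds<\infty,\qquad[\hat p_l]\le Ce^{0.37\lambda l},\qquad[\hat p_l*g]\le Ce^{0.37\lambda l}\|g\|_{L^1}.
\end{equation}
The first bound is immediate for $d=2,3$, and follows from $p_s\le s^{-1/2}p_1$ for $d=1$. The others follow from $\hat p_l\le Cp_2*\hat p_{l-1}$, the fact that $p_1*\alpha\in L^2$, and Young's inequality.

\begin{proposition}\label{clusters}
Let $d\le3$, $\alpha\in H^{d/2-2}(\R^d)$ and $\eta>0$. On the event $\{\mu(\psi)\ge3\eta e^{\lambda t}\}$, the total variation distance between $\bP(n_t|_A\in\cdot\,|\,I)$ and $\Poi(\mu|_A)$ tends to zero in probability.
\end{proposition}

The proof uses smoothing by a Poisson factor in a convolution algebra, a familiar technique in Poisson approximation (see, e.g., \cite{Roos}).

\begin{proof}
\emph{Step 1: the algebra.} Finite signed measures on the space of finite configurations in $A$ form a commutative Banach algebra. The product is convolution with respect to superposition, the norm $\|\cdot\|$ is the total mass of the variation, and the unit $\mathbf1$ is the law of the empty configuration. Let $D(f)=\int_Af(y)(\delta_{\{y\}}-\mathbf1)\,dy$, so that $e^{D(f)}=\Poi(f|_A)$ for $f\ge0$.

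The seminorms $\|q\|_{(\theta)}=\|e^{D(\theta\psi)}q\|\le\|q\|$ satisfy $\|qq'\|_{(\theta+\theta')}\le\|q\|_{(\theta)}\|q'\|_{(\theta')}$. For $f$ on $A$ and symmetric $k$ on $A^2$,
\begin{equation}\label{smooth}
\begin{gathered}
\|D(f)\|_{(\theta)}^2\le\theta^{-1}\|f1_A\|_*^2,\\
\Big\|\iint_{A^2}k(y,y')(\delta_{\{y\}}-\mathbf1)(\delta_{\{y'\}}-\mathbf1)\,dy\,dy'\Big\|_{(\theta)}^2\le\frac2{\theta^2}\iint_{A^2}\frac{k(y,y')^2}{\psi(y)\psi(y')}\,dy\,dy'.
\end{gathered}
\end{equation}
Indeed, by the Mecke formula, the densities of the two smoothed measures with respect to $\Poi(\theta\psi|_A)$ are the first and second compensated Poisson integrals of $f/\theta\psi$ and $k/(\theta\psi\otimes\theta\psi)$. The right sides are their variances (see \cite{LP}).

Let $Q_u(z)$ be the law of $n_u|_A$ under $\P_z$, and let $q_u=Q_u-\mathbf1$. The backward equation reads $\partial_uq=(\frac12\Delta-\beta)q+\alpha Qq=\cL q+\alpha q^2$. Its second form gives
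\begin{equation}\label{q}
q_u(z)=D(\rho_u(z,\cdot))+\bar q_u(z),\qquad\bar q_u=\int_0^uP_{u-s}(\alpha q_s^2)\,ds .
\end{equation}

\emph{Step 2: interpolation.} For $0\le u\le t$, let
\[
\ell_u=\int_{\tau\le u}q_\tau(\zeta)\,dI+\int\mu_u(z)q_u(z)\,dz=D(\mu)+\int_0^u\!\int\mu_s\,\alpha\,q_s^2\,dz\,ds,
\]
where the second equality follows from \eqref{q}. Then $e^{\ell_t}=\bP(n_t|_A\in\cdot\,|\,I)$ and $e^{\ell_0}=\Poi(\mu|_A)$.

The first expression has the form $\Gamma-\|\Gamma\|\mathbf1$ with $\Gamma\ge0$. Along a given path, a particle neither splits nor dies with probability $\exp\int(v-2\alpha)$. Keeping only paths that avoid $\{|y|\le R\}$, we find that $\Gamma\ge e^{-2\eps u}\int_A\mu^\dagger(y)\delta_{\{y\}}\,dy$. Put
\[
b'=(\eta\nu_t/4-\mu^\dagger)^+1_A,\qquad\theta_i=\tfrac14\eta\,e^{\lambda t-2\eps(i+1)},\qquad i=0,1,\dots
\]
If $\ell$ is a convex combination of $\ell_i$ and $\ell_{(i+1)\wedge t}$, then $e^{\ell+D(b')}$ is the product of $e^{D(\theta_i\psi)}$ and a probability measure. Since $e^{\ell'}-e^\ell=\int_0^1e^{(1-a)\ell+a\ell'}(\ell'-\ell)\,da$, we obtain
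\begin{equation}\label{sum}
\|e^{\ell_t}-e^{\ell_0}\|\le4\int b'+\sum_{0\le i<t}\Big\|\int_i^{(i+1)\wedge t}\!\!\int\mu_u\,\alpha\,q_u^2\,dz\,du\Big\|_{(\theta_i)} .
\end{equation}

On the event in the statement, outside a set of vanishing probability, we have $W_t\ge2\eta$, \eqref{lower}, and $\mu^\dagger\ge\mu-\eta\nu_t/4$ on $A$. This follows from Lemmas~\ref{trace}(a), \ref{lead} and~\ref{cone}(c). Then
\[
b'\le b_t+\big(|\mu-\tL_t|-\eta\nu_t/2\big)^+1_A\le b_t+\frac{(\mu-\tL_t)^2}{2\eta\nu_t}1_A,
\]
so $\int b'\to0$ in probability on that event, by Lemma~\ref{trace}(b). It remains to show that the expectation of the sum in \eqref{sum} tends to zero.

\emph{Step 3: bounds for one family.} Let
\[
h_u(z)=\|p_u(z-\cdot)1_A\|_*,\qquad g_u=\int_0^uP_{u-s}(\alpha h_s)\,ds,\qquad N_u=h_u+g_u .
\]
Use the first form of the backward equation, \eqref{smooth}, and $\|Qq\|_{(\theta)}\le\|q\|_{(\theta)}$. They show that the bounded function $x_u=\sqrt\theta\|q_u\|_{(\theta)}$ satisfies $x_u\le h_u+\int_0^ue^{(u-s)(\Delta/2-\beta)}(\alpha x_s)\,ds$. Iteration gives the first of the bounds
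\begin{equation}\label{family}
\sqrt\theta\,\|q_u\|_{(\theta)}\le N_u,\qquad\sqrt\theta\,\|\bar q_u\|_{(\theta)}\le2\int_0^uP_{u-s}(\alpha N_s)\,ds\le C(1+u)g_u .
\end{equation}
The second follows from \eqref{q} and $\|q_s\|\le2$. By \eqref{hat}, $\sqrt\psi\,h_s\le Cs^{-d/4}e^{0.37\lambda s}$, which is integrable at zero because $d\le3$. By Lemma~\ref{cone}(a), for $|z|\ge Mu/2$,
\begin{equation}\label{gN}
\sqrt\psi\,g_u\le C\int_0^ue^{\eps(u-s)+0.37\lambda s}s^{-d/4}\,\hat p_{u-s}*\alpha\,ds,\qquad\sqrt\psi\,N_u\le Cu^{-d/4}e^{0.4\lambda u}.
\end{equation}
For all $z$, we have $\sqrt\psi\,N_u\le Cu^{-d/4}e^{C_0u}$. If $u\le1$ and $|z|\le r(t)-1$, then $\sqrt\psi\,N_u\le C$. Also, $N_u(z)\to0$ for fixed $u$ and $z$, because $r(t)\to\infty$.

We split the domain of integration in \eqref{sum} into three parts:
\[
Z_1=\{|z|<4Mu+2\},\qquad Z_2=\{|z|\ge4Mu+2,\ \nu_{t-u}(z)<e^{-\gamma|z|}\},
\]
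and the rest, $Z_3$.

\emph{Step 4: the regions $Z_1$ and $Z_2$.} By \eqref{family}, the expected contribution of $Z_1$ is at most
\[
C\int_{Z_1}e^{2\eps u-\lambda t}\,\bE\mu_u(z)\,N_u(z)^2\,dz\,du .
\]
For fixed $L\ge1$, the part with $u\le L$ tends to zero by bounded convergence. The part with $u>L$ and $|z|\ge Mu/2$ is at most $C\int_L^\infty u^de^{-0.18\lambda u}du$, by \eqref{gN}. The part with $u>L$ and $|z|<Mu/2$ is at most $C\int_L^\infty e^{C_0(1+M)u-c_0M^2u}du$, by Lemma~\ref{cone}(b). Since $M$ is large, both integrals tend to zero as $L\to\infty$.

On $Z_2$ we have $|z|\ge ct$, as one sees by considering $u\ge t/2$ and $u<t/2$. Since $\|q_u\|\le2$, the expected contribution of $Z_2$ is at most $Ct\int_{|z|\ge ct}e^{-\gamma|z|}dz\to0$.

\emph{Step 5: the main term on $Z_3$.} Write $q_u^2=D(\rho_u)^2+\bar q_u(q_u+D(\rho_u))$, where $\rho_u=\rho_u(z,\cdot)$. In the $i$-th summand of \eqref{sum}, the term $D(\rho_u)^2$ produces an expression as in \eqref{smooth}, with a random kernel $k_i$. By Lemma~\ref{cone}(d), $\bE\mu_u^2\le C\nu_{t-u}^2$ on $Z_3$. Minkowski's inequality and Lemma~\ref{cone}(a) give
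\[
\Big(\frac{\bE k_i(y,y')^2}{\psi(y)\psi(y')}\Big)^{1/2}\le Ce^{\lambda(t-i)+2\eps i}\,\hat k_i(y,y'),\qquad
\hat k_i(y,y')=\int_i^{i+1}\!\!\int\alpha(z)\hat p_u(y-z)\hat p_u(y'-z)\,dz\,du .
\]
So the expected contribution is at most $C\sum_ie^{(4\eps-\lambda)i}\|\hat k_i\|_{L^2(A^2)}$. We have
\[
\|\hat k_i\|_{L^2(\R^{2d})}^2=\int_i^{i+1}\!\!\int_i^{i+1}\big[(\hat p_u*\hat p_{u'})^2\big]\,du\,du' .
\]
For $i=0$ this is at most $C\int_0^4s[p_s^2]\,ds$, which is finite by \eqref{energy}, since $p_s^2=(4\pi s)^{-d/2}p_{s/2}$. For $i\ge1$, bound one factor $\hat p_u*\hat p_{u'}$ by $\|\hat p_u\|_{L^2}\|\hat p_{u'}\|_{L^2}$ and apply \eqref{energy2} to the other. This gives $\|\hat k_i\|_{L^2(\R^{2d})}\le Ce^{0.74\lambda i}$. Since $r(t)\to\infty$, the sum tends to zero by dominated convergence.

\emph{Step 6: the remainder on $Z_3$.} First let $u\ge1$, and use $\theta=\theta_i/2$ for each of the two factors. The quantity $e^{-0.4\lambda u}\sqrt{\theta\psi(z)}\,\|q_u+D(\rho_u)\|_{(\theta)}$ is bounded on $Z_3$ and tends to zero pointwise, by \eqref{smooth}, \eqref{family}, \eqref{gN} and Lemma~\ref{cone}(a). We bound $\bar q_u$ by \eqref{family} and \eqref{gN}, and put $l=u-s$. The expected contribution is then at most the integral of a function that tends to zero pointwise and is dominated by
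\[
Cs^{-d/4}e^{-0.1\lambda s}\,e^{-0.5\lambda l}\,\alpha(z)\,(\hat p_l*\alpha)(z),\qquad s,l>0,\ z\in\R^d .
\]
This function is integrable by \eqref{energy2}, so the contribution tends to zero.

Now let $u\le1$ and $\theta=\theta_0/3$. For fixed $z$, put $a_s=\min(1,(\theta\psi(z))^{-1/2}s^{-d/4})$. By Step 3 and Lemma~\ref{eigen}, $\|q_s(w)\|_{(\theta)}\le Ca_se^{\omega_0|w-z|}$ for $s\le1$. Similarly, $\|D(\rho_u)\|_{(\theta)}\le Ca_u$. By \eqref{q},
\[
\|\bar q_u(z)\|_{(2\theta)}\le C\int_0^ua_s^2\,(p_{2(u-s)}*\alpha)(z)\,ds .
\]
Since $\bE\mu_u\le C\theta\psi$, the expected contribution is at most
\[
C\int_0^1\!\int\alpha(z)(p_{2l}*\alpha)(z)\,Y(l,z)\,dz\,dl,\qquad Y(l,z)=\theta\psi(z)\int_0^1a_{s+l}a_s^2\,ds .
\]
We have $Y\le\int_0^1(s+l)^{-d/4}s^{-d/4}a_s\,ds$, which tends to zero pointwise because $\theta\to\infty$. The same bound gives $Y\le C$ for $d=1$ and $Y\le Cl^{-1/2}$ for $d=3$. For $d=2$, $Y\le\theta\psi(z)\int_0^\infty a_s^3\,ds=3$. By \eqref{energy} and \eqref{energy2}, dominated convergence applies in all three cases.
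\end{proof}

\section{Proofs of the main results}\label{s5}

\subsection{Proof of Theorem~\ref{thm1}}
We work under $\bP$ with $M=\infty$, and may assume that $\Phi_t>0$. Let $f_t=1_{U_t}/\sqrt{\psi(U_t)}$, a unit vector in $\cH$. We have
\[
X_t(U_t)-\tL_t(U_t)=X_t\big((1-\Pi)1_{U_t}\big)+\sum_j(X_t-n_t)(\psi_j)\,\psi_j(U_t).
\]
By \eqref{var}, Lemma~\ref{semi}(b) and Lemma~\ref{trace}(a),
\begin{equation}\label{window}
\Phi_t^{-1}\,\bE\big(X_t(U_t)-\tL_t(U_t)\big)^2\le C\Big(e^{-2\delta t}+K(f_t)+\sum_j\langle f_t,\psi_j\rangle^2\Big).
\end{equation}
The right side is bounded. If $\psi(U_t)\to0$, then $f_t\to0$ weakly in $\cH$, and the right side tends to zero by Lemma~\ref{semi}(c). Also, by Lemma~\ref{lead}, $\tL_t(U_t)-W_t\Phi_t=o(1+\Phi_t)$ in probability.

(i) Here $\psi(U_t)\to0$, so $X_t(U_t)-\kappa W_t\to0$ in probability. Given $X_t$, the counts in disjoint sets are independent Poisson variables. Hence $\bE[F(n_t(U_t))-\int F\,d\,\Poi(\kappa W_t)]\to0$ for bounded $F$, and likewise for several disjoint sets. Lemma~\ref{transfer} and \eqref{modes} give the convergence in law, locally uniformly in $x$. Lemma~\ref{mom} gives the uniform integrability of all powers.

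(ii) Since $\bE(n_t(U_t)-X_t(U_t))^2\le\Phi_t$, we have $\bE\min(1,|n_t(U_t)/\Phi_t-W_t|)\to0$. We conclude by Lemma~\ref{transfer}, \eqref{modes} and Lemma~\ref{mom}.

(iii) Let the cutoff $\chi$ vanish on $[0,2\eta]$. By Lemma~\ref{trace}(a), $\chi(W_t)-\chi(e^{-\lambda t}X_t(\psi))\to0$ in probability. Conditioning on $X_t$, we may therefore replace $F_t(n_t)$ in \eqref{goal} by $\int F_t\,d\,\Poi(X_t)$. As in \eqref{hell}, under \eqref{lower} the distance between $\Poi(X_t(U_t))$ and $\Poi(\Lambda_t(U_t))$ is at most
\[
2\int b_t+(\eta\Phi_t)^{-1/2}\,|X_t(U_t)-\tL_t(U_t)|.
\]
This tends to zero in probability by \eqref{window}, which proves \eqref{goal}. \qed

\subsection{Proof of Theorem~\ref{thm2}(i)}
Take $M=\infty$ if $\alpha$ has compact support, and a large finite $M$ otherwise. Let the cutoff $\chi$ vanish on $[0,3\eta]$. By Lemma~\ref{trace}(a), $\chi(W_t)-\chi(e^{-\lambda t}\mu(\psi))\to0$ in probability. Conditioning on $I$, we get
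\[
\bE\,\chi(W_t)F_t(n_t)=\bE\,\chi(W_t)\int F_t\,d\,\Poi(\mu)+o(1).
\]
For $M=\infty$ this holds because the conditional law of $n_t$ is $\Poi(\mu)$, and for $M<\infty$ it holds by Proposition~\ref{clusters}. Now \eqref{goal} follows from \eqref{hell} and Lemma~\ref{trace}(b). \qed

\subsection{Proof of Theorem~\ref{thm2}(ii)}
Fix $r$, let $A=A_r$, and let $\cH_0=\{f\in L^2(A,\psi\,dy):\Pi f=0\}$. We first show that the form $K$ is not Hilbert--Schmidt on $\cH_0$. We then argue as in the Feldman--H\'ajek theorem on Gaussian measures.

On $\cH_0$ we have $K\ge K_1$, where $K_1(f)=2\int_0^1e^{-\lambda s}\int\alpha\psi(P_sf)^2\,dz\,ds$. By Lemma~\ref{eigen}, $\sqrt{\psi(z)/\psi(y)}\,\rho_s(z,y)\ge c\,p_{s/2}(z-y)$ for $s\le1$. So, after the unitary map $f\mapsto f\sqrt\psi$ onto $L^2(A,dy)$, the kernel of $K_1$ is bounded below by a positive multiple of
\[
k(y,y')=\int_0^{1/2}\!\!\int\alpha'(z)p_s(y-z)p_s(y'-z)\,dz\,ds,\qquad\alpha'=\alpha1_{A_{r+1}} .
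\]
For $|y|\le r$, the norm $\|k(y,\cdot)\|_{L^2}$ is bounded. Thus $k$ is square integrable on the complement of $A^2$. On the other hand,
\[
\|k\|_{L^2(\R^{2d})}^2\ge c\int_0^{1/2}s^{1-d/2}\,\|p_{s/4}*\alpha'\|_{L^2}^2\,ds=\infty .
\]
For $d\ge4$ the integral diverges because $\alpha'\not\equiv0$. For $d\le3$ it diverges by \eqref{energy}, because $\alpha-\alpha'\in L^2$ and hence $\alpha'\notin H^{d/2-2}$. So $K_1$ is not Hilbert--Schmidt on $L^2(A,\psi\,dy)$, nor on the subspace $\cH_0$, which has finite codimension.

Bounded functions are dense in $\cH_0$. By the min-max principle, we can therefore find bounded orthonormal $f_1,\dots,f_m\in\cH_0$ that diagonalize $K$ on their span, with eigenvalues $a_i\in[0,C]$ and with $\sum a_i^2$ as large as we wish. For a configuration $\xi$ in $A$, consider the statistic
\[
\big(\xi(f_i)\sqrt{\psi(A)/\xi(A)}\,\big)_{i\le m},
\]
set to zero if $\xi$ is empty. For $\xi=n_t|_A$, conditioned on $S$, it converges in law to $\bigotimes_iN(0,1+a_i)$. This follows from Lemma~\ref{clt}(a), the Cram\'er--Wold device and Theorem~\ref{thm1}(ii).

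Now let $\xi$ be the Cox process directed by $\Lambda_t|_A$. For bounded $f\in\cH_0$ we have $\tL_t(f)=0$. By \eqref{star} and \eqref{lower}, $\Lambda_t(f)\to0$, $e^{-\lambda t}\Lambda_t(f^2)\to W_\infty\|f\|_2^2$ and $e^{-\lambda t}\Lambda_t(A)\to W_\infty\psi(A)$ in probability on $S$. By \eqref{char}, the statistic now converges to $N(0,1)^{\otimes m}$.

The Hellinger affinity of the two limits is
\[
\prod_i\Big(\frac{2\sqrt{1+a_i}}{2+a_i}\Big)^{1/2}\le e^{-c\sum a_i^2}.
\]
Total variation distance is lower semicontinuous under weak convergence. Hence $\liminf\bd_t(r,\Lambda_t)\ge1-e^{-c\sum a_i^2}$, and so $\bd_t(r,\Lambda_t)\to1$. A diagonal argument gives the last claim. \qed

\subsection{Proof of Theorem~\ref{thm3}}
\emph{The eigenfunctions at infinity.} The function $\psi_j$ is the convolution of the compactly supported function $v\psi_j$ with the Green function of $\lambda_j-\frac12\Delta$. As in \cite[Section 2]{HK}, the asymptotics of the Green function give
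\begin{equation}\label{far}
\psi_j(y)=|y|^{\frac{1-d}2}e^{-\omega_j|y|}\big(C_j(y/|y|)+o(1)\big),\qquad|y|\to\infty,
\end{equation}
with continuous functions $C_j$. For $j=0$ this function is positive, by the maximum principle and comparison with the Green function. For $j\ge1$ it is not identically zero. Indeed, outside a ball, each spherical harmonic component of $\psi_j$ is a multiple of the decaying solution of a modified Bessel equation, and this solution is asymptotic to $|y|^{\frac{1-d}2}e^{-\omega_j|y|}$. If $C_j\equiv0$, then $\psi_j$ vanishes outside the ball, contrary to unique continuation (see \cite{RS}).

By \eqref{far}, for large $r$,
\[
\|\psi_j1_{A_r}\|_*^2\le Cr^{\frac{d-1}2}e^{-(2\omega_j-\omega_0)r}.
\]
Suppose that $J\ge1$. The definition of $r_*$ means that
\begin{equation}\label{crit}
\sigma_1^2\,r^{\frac{d-1}2}e^{-(2\omega_1-\omega_0)r}\asymp1\qquad\text{for }r=r_*(t)+O(1).
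\end{equation}
For such $r$, the quantity $\sigma_j\|\psi_j1_{A_r}\|_*$ is bounded if $\lambda_j=\lambda_1$. It tends to zero if $\lambda_j<\lambda_1$, because $c(\omega_j)<c(\omega_1)$ in the notation of Remark~\ref{speed}. If $r-r_*\to\infty$, it tends to zero for all $1\le j\le J$.

\emph{Sufficiency.} Let $r(t)-r_*(t)\to\infty$ and $A=A_{r(t)}$. By \eqref{modes},
\[
e^{-\lambda t/2}\,\E_x\|(W_\infty\nu_t-\tL_t)1_A\|_*\le C\psi(A)^{1/2}+C\sum_{j=1}^J\sigma_j\|\psi_j1_A\|_*\to0 .
\]
Apply \eqref{hell} on $\{W_\infty>3\eta\}$ and let $\eta\to0$. This shows that, given $S$, the total variation distance between the Cox processes on $A$ directed by $W_\infty\nu_t$ and by $\Lambda_t$ tends to zero. Theorem~\ref{thm2}(i) finishes the argument.

\emph{Necessity.} Suppose that $\bd_t(r(t),W_\infty\nu_t)\to0$, while $r(t)\le r_*(t)+L$ along a sequence of times. By monotonicity, we may take $r=r_*(t)+L$ with $L>0$. All limits below are along this sequence.

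First let $J=0$, so that $r$ is fixed. Choose $z$ with $\alpha(z)>0$. The function $\rho_1(z,\cdot)/\psi$ is positive and tends to zero at infinity, so it is not constant on $A_r$. Hence there is a bounded $f$ supported in $A_r$ with $\langle f,\psi\rangle=0$ and $P_1f(z)\ne0$. By continuity, $K(f)>0$. By Lemma~\ref{clt}(a) and \eqref{char}, the statistic $e^{-\lambda t/2}\xi(f)$ has different limit laws for the particle system and for the Cox process. This is a contradiction.

Now let $J\ge1$ and $\Sigma=\{r<|y|<r+1\}$. Let $u=(\psi_1/\psi-a)1_\Sigma$, with the constant $a$ chosen so that $\langle u,\psi\rangle=0$. In the coordinates $(|y|-r,\,y/|y|)$ on $\Sigma$, formula \eqref{far} shows that $e^{-(\omega_0-\omega_1)r}\psi_1/\psi$ converges uniformly to a non-constant continuous function. In the same coordinates, the normalized measure $\psi\,dy$ converges to a measure with positive density. Therefore, by \eqref{crit},
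\[
\|u\|_\infty\asymp e^{(\omega_0-\omega_1)r},\qquad\|u\|_2^2\asymp e^{2(\omega_0-\omega_1)r}\psi(\Sigma)\asymp\sigma_1^{-2}.
\]
Put $f_t=e^{-\lambda t/2}u/\|u\|_2$. Then $\nu_t(f_t)=0$ and $\nu_t(f_t^2)=1$. By Remark~\ref{speed}, $\|f_t\|_\infty\le C\nu_t(\Sigma)^{-1/2}\to0$.

For $j\ge1$, the numbers $c_j(t)=\sigma_je^{\lambda t/2}\langle\psi_j,f_t\rangle$ satisfy $|c_j(t)|\le\sigma_j\|\psi_j1_{A_r}\|_*$, and $c_1(t)=\sigma_1\|u\|_2\asymp1$. Passing to a subsequence, we may assume that $c_j(t)\to c_j$. Then $\Psi=\sum_{j\ge1}c_j\psi_j$ is a non-zero eigenfunction with eigenvalue $\lambda_1$. By \eqref{modes}, \eqref{star} and \eqref{lower}, in probability on $S$,
\[
\Lambda_t(f_t^2)\to W_\infty,\qquad\Lambda_t(f_t)-Y_t\to0,\qquad\text{where }\ Y_t=\frac{n_t(\Psi)}{\sigma_1e^{\lambda t/2}} .
\]
By our assumption and Theorem~\ref{thm2}(i), the Cox processes on $A_r$ directed by $W_\infty\nu_t$ and by $\Lambda_t$ are asymptotically equal in total variation, given $S$. Comparing their characteristic functions by \eqref{char}, we get
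\[
\E_x\big[1_S\,e^{-\vartheta^2W_\infty/2}(1-\cos\vartheta Y_t)\big]\to0,\qquad\vartheta\in\R .
\]
Since $Y_t$ is tight, $Y_t\to0$ in probability on $S$.

The same is true on the complement of $S$. Indeed, $\P_z(S)\ge\psi^2(z)/\E_zW_\infty^2\ge c\,\psi(z)$. So the conditional probability of $S$ given the past is at least $c\,\psi(z)$ whenever there is a particle at $z$. On the complement of $S$, this conditional probability tends to zero. Hence the support of $\alpha$ eventually contains no particles, and the population stays bounded.

Thus $Y_t\to0$ in $\P_x$-probability. If $\lambda_1=\lambda_0/2$, this contradicts Lemma~\ref{clt}(b). If $\lambda_1>\lambda_0/2$, then $Y_t=e^{-\lambda_1t}n_t(\Psi)$ is an $L^2$-bounded martingale with $\E_xY_1^2>0$, so its limit is not zero. This contradiction completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Boc} S. Bocharov, \emph{Limiting distribution of particles near the frontier in the catalytic branching Brownian motion}, arXiv:1903.07090.

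\bibitem{DH} C. B. C. Dean, E. Horton, \emph{Functional central limit theorems for non-local branching Markov processes}, arXiv:2502.19382.

\bibitem{Dyn} E. B. Dynkin, \emph{Superprocesses and partial differential equations}, Ann. Probab. 21 (1993), 1185--1262.

\bibitem{FS} K. Fleischmann, J. M. Swart, \emph{Trimmed trees and embedded particle systems}, Ann. Probab. 32 (2004), 2179--2221.

\bibitem{HH} P. Hanigk, L. Hartung, \emph{Branching Brownian motion with increased branching rate on the half-line}, arXiv:2612.22700.

\bibitem{HK} P. Hebbar, L. Koralov, \emph{Distribution of particles near the front in supercritical branching Brownian motion with compactly supported branching}, arXiv:2601.10833.

\bibitem{KM} L. Koralov, S. Molchanov, \emph{Structure of population inside propagating front}, J. Math. Sci. 189 (2013), 637--658.

\bibitem{LS} S. Lalley, T. Sellke, \emph{Traveling waves in inhomogeneous branching Brownian motions.~I}, Ann. Probab. 16 (1988), 1051--1062.

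\bibitem{LP} G. Last, M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{Li} Z. Li, \emph{Measure-Valued Branching Markov Processes}, Springer, 2011.

\bibitem{Nis} Y. Nishimori, \emph{Limiting distributions for particles near the frontier of spatially inhomogeneous branching Brownian motions}, arXiv:2104.13063.

\bibitem{NS} Y. Nishimori, Y. Shiozawa, \emph{Limiting distributions for the maximal displacement of branching Brownian motions}, arXiv:1903.02851.

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{RSZ} Y.-X. Ren, R. Song, R. Zhang, \emph{Central limit theorems for supercritical branching Markov processes}, arXiv:1305.0610.

\bibitem{Roos} B. Roos, \emph{On the rate of multivariate Poisson convergence}, J. Multivariate Anal. 69 (1999), 120--134.

\bibitem{Sh} Y. Shiozawa, \emph{Spread rate of branching Brownian motions}, arXiv:1711.09657.

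\end{thebibliography}

\end{document}
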